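\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\ct}{\mathbin{\lrcorner}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Defectivity of osculating varieties]{On defectivity of osculating varieties, fat points and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi, Catalisano, Gimigliano and Id\`a conjectured that a secant variety of the $k$-th osculating variety of a Veronese variety is defective only when general fat points of multiplicity $k+1$ or $k+2$ force it to be. We disprove the conjecture, with counterexamples in $\P^3$ and in $\P^5$. In $\P^3$ we find all counterexamples: they are the eighth secant varieties in degree $2k+2$ with $k\ge 15$. For every other secant variety in $\P^3$ with $k\geq 2$, we prove an exact dimension formula in terms of the two fat point schemes.
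\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The $k$-th osculating variety $O_{k,n,d}$ of the Veronese variety $v_d(\P^n)$ consists of the forms $L^{d-k}F$ in $n+1$ variables, where $L$ is linear and $F$ has degree $k$. Its secant variety $\sigma_s(O_{k,n,d})$ is the closure of the set of sums
\[
L_1^{d-k}F_1+\ldots+L_s^{d-k}F_s .
\]
Counting parameters, one expects this secant variety to have codimension
\[
e=\max\Bigl\{0,\ \binom{d+n}{n}-s\binom{k+n}{n}-sn\Bigr\},
\]
and it is called \emph{defective} if its codimension is larger. For $k=0$, the defective cases are listed by the Alexander--Hirschowitz theorem \cite{AH95}. We assume throughout that $n\ge2$, $k\ge1$ and $d\ge k+2$.

Two fat point schemes give obstructions. Let $I_X$ and $I_{X^+}$ be the spaces of forms of degree $d$ that have multiplicity at least $k+1$, respectively $k+2$, at $s$ general points of $\P^n$. Terracini's lemma shows that
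\begin{equation}\label{eq:lower}
\codim\sigma_s(O_{k,n,d})\ \ge\ b:=\max\{\dim I_X-sn,\ \dim I_{X^+}\}\ \ge\ e .
\end{equation}

\medskip\noindent
\textbf{The conjecture of Bernardi, Catalisano, Gimigliano and Id\`a} asserts that there are no other obstructions: $\sigma_s(O_{k,n,d})$ is defective if and only if $b>e$. It was posed in \cite{BCGI07} and restated as Conjecture~2a in \cite{BCGI09}. A weaker form, Conjecture~2b in \cite{BCGI09}, asserts that the secant variety is nondefective whenever both fat point schemes have maximal rank in degree $d$.

\medskip\noindent
\textbf{Both conjectures are false.} For every $k\ge15$, the variety $\sigma_8(O_{k,3,2k+2})$ is defective, although both fat point schemes have maximal rank (Theorem~\ref{thm:quartic}). The first case is a hypersurface in $\P^{6544}$ that is expected to fill the space. Conjecture~2a also fails for nine points in $\P^5$ (Theorem~\ref{thm:sextic}).

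\medskip\noindent
\textbf{In $\P^3$ there are no other counterexamples.} Our main result, Theorem~\ref{thm:main}, states that for $n=3$ and $k\ge2$ one has
\[
\codim\sigma_s(O_{k,3,d})=b\qquad\text{unless}\qquad s=8,\quad d=2k+2,\quad k\ge15 .
\]
This is stronger than the conjectured statement, since it also gives the size of the defect. It is unconditional, even though the numbers $\dim I_X$ and $\dim I_{X^+}$ are unknown in general. For $n\ge4$ we do not classify the counterexamples, and we do not know whether there are any for $n=4$ or $n\ge6$.

\subsection{Techniques and equimultiple curves}
The conormal space of $\sigma_s(O_{k,n,d})$ consists of the forms in $I_X$ whose tangent cone at the $i$-th point is apolar to $F_i$. This should be $n$ conditions for each point. If all forms in $I_X$ have multiplicity $k+1$ along a curve through the points, then the tangent cones involve only $n-1$ variables and one condition per point is lost. In our counterexamples, this curve is an elliptic normal curve.

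For the converse in $\P^3$, we exchange the $F_i$ one at a time. We find that any failure of the formula singles out a tangent direction at each point, which is independent of all the $F_i$. These directions integrate to a curve $\Gamma$, and having multiplicity $k+1$ along $\Gamma$ imposes fewer than $s$ conditions on $I_X$. Differentiating with respect to the points then shows that $I_X$ is very small. This bounds the degree of $\Gamma$, and only a quartic can pass through enough general points.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} translates the problem into one about tangent cones and treats a single point. Section~\ref{sec:examples} contains the counterexamples. In Section~\ref{sec:main} we prove the \emph{equimultiplicity lemma}, Lemma~\ref{lem:equi}, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:appl} gives applications to nondefectivity and to canonical forms.

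\subsection{Related work}
The conjecture was known in two cases. For $n=2$ it is \cite[Theorem~3.5]{BCGI09}, which followed partial results such as \cite{BF03}. For $k=1$ it is a consequence of the classification of defective secants of tangential varieties. That classification was conjectured in \cite{CGG02}, proved for $n\le3$ in \cite{Ba05} and completed by Abo and Vannieuwenhoven \cite{AV18}. For $n\ge3$ and $k\ge2$, various special ranges, mainly with $s\le n+1$, are treated in \cite{BCGI07}. See \cite{Hitch} for a survey.

Linear systems with at most eight fat points in $\P^3$, including the one used in Theorem~\ref{thm:quartic}, were determined by De Volder and Laface \cite{DL07}. The elliptic quartic through eight points and the elliptic sextic through nine points are classical \cite{Do04}. They also explain exceptions to the identifiability of Waring decompositions \cite{COV17}.

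Our curve $\Gamma$ is a contact locus in the sense of Terracini and of Chiantini and Ciliberto \cite{CC02}. Exchanging one general datum at a time until an object is seen to be invariant is the technique of the stationarity arguments in \cite{Ne17} and \cite{BC25}. The differentiation of families of divisors with moving multiple points is taken from \cite{Xu94} and \cite{EKL95}. Bounding the number of general points on a space curve by means of its normal bundle goes back to Perrin \cite{Pe87}.

\section{Preliminaries}\label{sec:prelim}
We work over $\C$ and put $m=k+1$. Let $R=\C[x_0,\ldots,x_n]$ and $\P^n=\P(R_1)$, and identify the dual of $R_d$ with $V=H^0(\P^n,\cO(d))$. Write $T_p$ for the tangent space of $\P^n$ at $p$. If $H\in V$ has multiplicity at least $m$ at $p$, then its Taylor term of order $m$ is denoted by $H_p\in S^mT_p^*$ and called its \emph{tangent cone}. It is zero if the multiplicity exceeds $m$. An element $F\in S^kT_p$ acts by differentiation, with result $F\ct H_p\in T_p^*$.

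\begin{defi}
For general points $p_1,\ldots,p_s$ and general $F_i\in S^kT_{p_i}$, we put
\[
I_Y=\{H\in I_X\mid F_i\ct H_{p_i}=0\text{ for }i=1,\ldots,s\}.
\]
We let $E_i\subseteq I_X$ be the subspace defined by all of these conditions except the $i$-th, and we put $M_i=\{H_{p_i}\mid H\in E_i\}$.
\end{defi}

Note that $M_i$ does not depend on $F_i$. The parameter space of the data $(p_i,F_i)_i$ is irreducible and is acted on by the symmetric group. Hence, whatever holds for general data and one index, or one pair of indices, holds for all of them. We refer to this as \emph{symmetry}.

\begin{lemma}[{see \cite[Section~2]{BCGI07}}]
The codimension of $\sigma_s(O_{k,n,d})$ is $\dim I_Y$.
\end{lemma}
\begin{proof}
The affine tangent space to $O_{k,n,d}$ at a general point $L^{d-k}F$ is $L^{d-k}R_k+L^{d-k-1}FR_1$. A form $H$ annihilates the first summand if and only if it has multiplicity at least $m$ at $p=[L]$. It then annihilates the second if and only if $\bar F\ct H_p=0$, where $\bar F$ is the class of $F$ in $S^k(R_1/\langle L\rangle)\cong S^kT_p$. Now apply Terracini's lemma.
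\end{proof}

Since $I_{X^+}\subseteq I_Y$, and since each $F_i$ imposes at most $n$ conditions, this proves \eqref{eq:lower}.

\subsection{Contractions and cones}
Let $U$ be a vector space and $G\in S^mU$. A \emph{vertex} of $G$ is a nonzero $v\in U^*$ with $v\ct G=0$, and $G$ is a \emph{cone} if it has a vertex. A \emph{power} is a form $y^m$ with $y\in U$. The \emph{essential rank} of $G$ is the rank of the map $S^kU^*\to U$, $F\mapsto F\ct G$. Its image is the annihilator of the vertices of $G$. In particular, a ternary cone that is not a power has essential rank two, and its vertex is unique up to scalars.

The kernel of a linear map of constant rank varies continuously. We will use this in the following form.
\begin{equation}\label{eq:move}
\parbox{0.84\textwidth}{If $F\ct G=0$, and $G'$ is close to $G$ and has the same essential rank, then $F'\ct G'=0$ for some $F'$ close to $F$.}
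\end{equation}
We also regard $F$ as a polynomial on $U$, so that $F\ct y^m=m!\,F(y)\,y$.

\begin{lemma}\label{lem:onepoint}
Let $M\subseteq S^mU$ be a subspace, let $F\in S^kU^*$ be general, and let $r$ be the rank of the map $M\to U$, $G\mapsto F\ct G$.
\begin{enumerate}[(a)]
\item We have $r\ge\min\{2,\dim M\}$.
\item If $\dim U=3$, $\dim M\ge3$ and $r=2$, then the forms in $M$ have a common vertex, which is unique up to scalars.
\item If moreover $m\ge3$, then the kernel of $F$ on $M$ contains a form that is not a power.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Specialize $F$ to $\xi^k$ with $\xi$ general. Then $F\ct G$ is a nonzero multiple of the gradient of $G$ at $\xi$. A nonzero form has a nonzero gradient there. If $dG_1\wedge dG_2=0$, then Euler's formula gives $G_1\,dG_2=G_2\,dG_1$, so $G_1$ and $G_2$ are proportional.

(b) As $F$ varies, we obtain a linear subspace of $\Hom(M,U)$ that consists of maps of rank at most two and has no common kernel. By the classification of such spaces (\cite{At83}, \cite[Theorem~1.1]{EH88}), there are two possibilities. Either all these maps send a subspace $M'\subseteq M$ into a subspace $U'\subseteq U$, where $\codim M'+\dim U'=2$, or they are the skew-symmetric $3\times3$ matrices in suitable bases.

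In the first case $M'\subseteq S^mU'$. If $\dim U'\le1$, this gives $\dim M\le2$. Hence $\dim U'=2$ and $M\subseteq S^mU'$. The vertex is unique because $\dim M>1$. In the second case, $M$ has a basis with $\partial_iG_j=-\partial_jG_i$. Then $\partial_l\partial_iG_j$ is symmetric in $l,i$ and skew in $i,j$, so it vanishes. This is impossible for $m\ge2$.

(c) Otherwise the kernel is spanned by one power $y^m$, with $y\in U'$ and $F(y)=0$. Since $F$ is general, $[y]$ takes infinitely many values as $F$ varies, and so $M=S^mU'$. But then the kernel has dimension $m-1\ge2$.
\end{proof}

\begin{lemma}\label{lem:cones}
Let $\dim U=3$ and $m\ge3$, and let $N\subseteq S^mU$ be a subspace consisting of cones. Then $N$ has a common vertex, or $N\subseteq\ell^{m-1}U$ for some $\ell\in U$.
\end{lemma}
\begin{proof}
We may assume $\dim N\ge2$. Write $N=A\cdot N'$, where $N'$ has no fixed component. A vertex $v$ of a general member $AG'$ is a vertex of both factors. If $\deg G'\ge2$, then $[v]$ is a singular point of $G'$. By Bertini's theorem it is one of the finitely many base points of $N'$, and one of these is then a common vertex. If $\deg G'=1$, then either $A=\ell^{m-1}$, or $A$ has a unique vertex, which is common to all of $N$.
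\end{proof}

\begin{prop}\label{prop:two}
For all $n\ge2$, we have $\dim I_Y\le\max\{\dim I_X-2s,\ \dim I_{X^+}\}$.
\end{prop}
\begin{proof}
Suppose that $I_Y\ne I_{X^+}$. By symmetry, every $F_i$ has a nonzero kernel on $M_i$. By Lemma~\ref{lem:onepoint}(a), $F_i$ imposes at least two conditions on $E_i$, and hence on every larger subspace of $I_X$.
\end{proof}

For $n=2$, this matches \eqref{eq:lower} and recovers \cite[Theorem~3.5]{BCGI09}.

\section{Counterexamples from elliptic curves}\label{sec:examples}
Suppose that $H\in V$ has multiplicity at least $\mu$ along a smooth curve $C$ with normal bundle $N$. Then $H$ has a \emph{leading form} in $H^0(C,S^\mu N^*\otimes\cO(d))$, which vanishes if and only if the multiplicity along $C$ exceeds $\mu$. If $H$ has multiplicity $\mu'\ge\mu$ at a point $p\in C$, then the leading form vanishes to order at least $\mu'-\mu$ at $p$. Its value at $p$ is the Taylor term of order $\mu$ of $H$. In particular, the tangent direction of $C$ is a vertex of this term.

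\begin{theorem}\label{thm:quartic}
Let $n=3$, $s=8$ and $d=2k+2$. Then $\dim I_X=k+2$, $I_{X^+}=0$ and
\[
\codim\sigma_8(O_{k,3,2k+2})=\max\{0,\ k-14\},\qquad b=e=\max\{0,\ k-22\}.
\]
Both fat point schemes have maximal rank. Hence Conjectures 2a and 2b of \cite{BCGI09} fail for every $k\ge15$.
\end{theorem}
\begin{proof}
First choose a smooth intersection of two quadrics $C=\{Q_1=Q_2=0\}$, and eight points on $C$ such that $\cO_C(2)(-\sum p_i)$ is not a torsion line bundle. Here $N=\cO_C(2)^{\oplus2}$. Let $H\neq0$ have degree $2m$ and multiplicity at least $m$ at each $p_i$, and let $\mu$ be its multiplicity along $C$. Its leading form is a nonzero section of $\cO_C(2m-2\mu)^{\oplus(\mu+1)}$, so $\mu\le m$. If $\mu<m$, it yields a nonzero section of the $(m-\mu)$-th power of $\cO_C(2)(-\sum p_i)$. This is a nontrivial line bundle of degree zero, so in fact $\mu=m$. Therefore these forms $H$ embed into $H^0(\cO_C^{\oplus(m+1)})$.

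By semicontinuity, $\dim I_X\le m+1$ for eight general points. These also lie on a smooth intersection of two quadrics, and so
\[
I_X=\{P(Q_1,Q_2)\mid P\text{ a binary form of degree }m\}.
\]
The tangent cone of $P(Q_1,Q_2)$ at $p_i$ is $P(dQ_1,dQ_2)$. It is nonzero for $P\ne0$, so $I_{X^+}=0$. It involves only two variables, so each $F_i$ imposes at most two conditions. Together with Proposition~\ref{prop:two}, this gives $\dim I_Y=\max\{0,m+1-16\}$. The remaining claims follow from the identity
\begin{equation}\label{eq:eight}
\binom{2m+3}{3}-8\binom{m+2}{3}=m+1 .\qedhere
\end{equation}
\end{proof}

The second family uses three known facts about elliptic normal sextics $C\subseteq\P^5$. Nine general points lie on such a curve \cite{Do04}. Its secant variety $\Sigma$ is the complete intersection of two cubics $C_1,C_2$, see \cite{COV17}. Its normal bundle, which has rank $4$ and degree $36$, is semistable \cite{EL92}.

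\begin{theorem}\label{thm:sextic}
Let $n=5$, $s=9$, $k=2j-1$ and $d=3j$, where $36\le j\le44$. Then $b=e=0$, but $\sigma_9(O_{k,5,d})$ has codimension at least $j-35>0$.
\end{theorem}
\begin{proof}
Take nine general points on $C$. For $\mu<2j$, the bundle
\[
S^\mu N^*\otimes\cO_C(3j)\bigl(-(2j-\mu)\textstyle\sum p_i\bigr)
\]
is semistable of slope $-9\mu+18j-9(2j-\mu)=0$. It is therefore an iterated extension of line bundles of degree zero. Since the points are general, these are nontrivial, and the bundle has no sections. So a form of degree $3j$ with multiplicity $2j$ at the nine points has multiplicity at least $2j$ along $C$. It then has multiplicity at least $2j+2j-3j=j$ along every secant line, hence along $\Sigma$. Powers of a complete intersection ideal are unmixed, so the form is a polynomial of degree $j$ in $C_1,C_2$.

If the multiplicity at the points is $2j+1$, then the corresponding slopes are negative for all $\mu\le2j$. The multiplicity along $\Sigma$ then exceeds $j$, and the form is zero.

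The cubics $C_1,C_2$ are singular along $C$, because the secant lines through a point of $C$ span $\P^5$. By semicontinuity, for nine general points of $\P^5$ we get $I_X=S^j\langle C_1,C_2\rangle$ and $I_{X^+}=0$. Thus $\dim I_X=j+1\le45=sn$, and $b=e=0$. All tangent cones at $p_i$ have the tangent direction of $C$ as a vertex. Each $F_i$ therefore imposes at most four conditions, and $\dim I_Y\ge j+1-36$.
\end{proof}

\section{The equimultiplicity lemma}\label{sec:main}
In this section $n=3$ and $k\ge2$, so $m\ge3$. We assume until Theorem~\ref{thm:main} that $(k,d,s)$ is \emph{exceptional}, which means that
\begin{equation}\label{eq:exceptional}
\dim I_Y>\dim I_X-3s\qquad\text{and}\qquad I_Y\ne I_{X^+}.
\end{equation}
The first step is to find a tangent direction at each point that does not depend on the $F_j$.

\begin{lemma}\label{lem:vertex}
The space $M_i$ has a unique common vertex $[v_i]\in\P(T_{p_i})$, and $[v_i]$ depends only on $p_1,\ldots,p_s$. For general $H\in I_Y$, each $H_{p_i}$ has essential rank two.
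\end{lemma}
\begin{proof}
By \eqref{eq:exceptional} and symmetry, each $F_i$ has rank at most two on $M_i$ and has a nonzero kernel there. By Lemma~\ref{lem:onepoint}, the rank is two, $\dim M_i\ge3$, and all claims hold except possibly the independence from the $F_j$. Clearly, $[v_i]$ does not depend on $F_i$. By symmetry, it remains to find one pair $i\ne j$ such that $[v_i]$ does not depend on $F_j$.

Let $K\subseteq I_X$ be defined by the conditions given by $F_3,\ldots,F_s$. Then $E_1=\{H\in K\mid F_2\ct H_{p_2}=0\}$.

\textbf{Case 1:} For some $H\in E_1$, the form $H_{p_2}$ is not a cone. By \eqref{eq:move}, every $H'\in K$ near $H$ lies in the space $E_1$ formed with some $F_2'$ near $F_2$. Thus $H'_{p_1}$ is a cone. It follows that $N=\{H'_{p_1}\mid H'\in K\}$ consists of cones. It contains $M_1$, which has dimension at least three and a common vertex. So $N$ is not contained in a space $\ell^{m-1}U$, since that space has dimension three and no common vertex. By Lemma~\ref{lem:cones}, $N$ has a common vertex, which must be $[v_1]$. As $N$ does not depend on $F_2$, neither does $[v_1]$.

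\textbf{Case 2:} The space $N=\{H_{p_2}\mid H\in E_1\}$ consists of cones. It does not depend on $F_1$, and it contains a form whose only vertex is $[v_2]$. So we are done if $N$ has a common vertex. Otherwise, Lemma~\ref{lem:cones} gives $N=\ell^{m-1}U'$ with $U'+\langle\ell\rangle=T_{p_2}^*$. For $u\in U'$ we have
\[
0=F_2\ct(\ell^{m-1}u)=(m-1)!\,\bigl(F_2(\ell)\,u+dF_2(\ell)(u)\,\ell\bigr).
\]
Together with Euler's formula, this makes $[\ell]$ a singular point of the plane curve $F_2=0$. But $F_2$ is general, so this curve is smooth.
\end{proof}

\begin{lemma}[Equimultiplicity Lemma]\label{lem:equi}
There are irreducible curves $\Gamma_i\ni p_i$ that depend only on the points, equivariantly under $\PGL_4$ and under permutations, and that have the following properties. Write $\Gamma=\bigcup\Gamma_i$, and let $W^\mu\subseteq V$ be the space of forms of multiplicity at least $\mu$ along $\Gamma$.
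\begin{enumerate}[(a)]
\item $\Gamma$ is smooth at each $p_i$. The $\Gamma_i$ are all equal or pairwise distinct.
\item We have $\dim I_X/W^m\le s-1$ and $\dim W^m/W^{m+1}\ge2s+1$. The tangent cones at $p_i$ of the forms in $W^m$ span a space of dimension at least three.
\item A small displacement of $p_i$ along $\Gamma_i$ does not change $\Gamma$.
\item We have $s\ge6$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1:} Put $W=\{H\in I_X\mid v_i\ct H_{p_i}=0\text{ for all }i\}$. This space contains $I_Y$ and does not depend on $F=(F_1,\ldots,F_s)$. Let $H\in I_Y$ be general. By \eqref{eq:move}, every $H'\in W$ near $H$ lies in $I_Y$ for some choice of $F'$ near $F$, and these $F'$ are cut out by $2s$ independent linear conditions. Hence $W$ is spanned by the spaces $I_Y$ for general $F$, and
\begin{equation}\label{eq:dimW}
\dim W=\dim I_Y+2s .
\end{equation}

\textbf{Step 2:} Fix $(p_j,F_j)$ for $j\ne i$, and let $p=p_i$ vary. Then $[v_i]$ is a line field. Let $p(t)$ be a local integral curve through $p_i$, and let $H(t)$ be a holomorphic section of the spaces $E_i(p(t))$. In affine coordinates we have $(\partial^\alpha H(t))(p(t))=0$ for $|\alpha|\le m-1$. Differentiation gives
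\[
(\partial^\alpha\dot H)(p)=-(\partial_{\dot p}\,\partial^\alpha H)(p)=0,
\]
because $\dot p$ is a vertex of $H_p$. So $\dot H(t)\in E_i(p(t))$, and this subspace of $V$ is constant in $t$. Thus all forms in $E_i\supseteq I_Y$ have multiplicity at least $m$ along the integral curve. The curve does not depend on $F$, so by Step~1 the same is true for all forms in $W$.

For general $H\in I_Y$, the locus of multiplicity at least $m$ is defined by the derivatives of order $m-1$ of $H$. Its Zariski tangent space at $p_i$ is $\langle v_i\rangle$. So this locus is a smooth curve near $p_i$, and it coincides there with the integral curve. Let $\Gamma_i$ be its irreducible component through $p_i$. If $p_i\in\Gamma_j$, then $\Gamma_j=\Gamma_i$, and (a) follows by symmetry.

\textbf{Step 3:} We have shown $W\subseteq W^m$, and the reverse inclusion is clear. The two inequalities in (b) now follow from \eqref{eq:exceptional}, \eqref{eq:dimW} and $W^{m+1}\subseteq I_{X^+}$. By \eqref{eq:dimW}, $F_i$ imposes exactly two conditions on $W$. It also annihilates a nonzero tangent cone, which gives the last claim of (b).

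For (c), let $p'\in\Gamma_i$ be close to $p_i$. For general $H\in I_Y$, the form $H_{p'}$ has essential rank two. By \eqref{eq:move}, $H$ still lies in $I_Y$ after we replace $(p_i,F_i)$ by a suitable nearby pair $(p',F')$. By Step~2, $H$ determines the curves $\Gamma_j$, so they do not change.

\textbf{Step 4:} For $s\le5$, general $s$-tuples form one orbit of $\PGL_4$. So $[v_s]$ is fixed by every projectivity that fixes $p_s$ and permutes the other points. For $s=1$, there is no such direction. For $s=2,3,4$, the only directions fixed by the connected stabilizer point towards the other $p_j$, and these are permuted transitively. This excludes $s=3,4$. For $s=5$, the symmetric group on four letters acts irreducibly on $T_{p_5}$.

For $s=2$, the curve $\Gamma$ is the line through the two points. Choose coordinates $y_0,\ldots,y_3$ in which they are the first two coordinate points. The forms $y_0^{d-m}y_1\,h(y_2,y_3)$ with $\deg h=m-1$ lie in $I_X$. They span a subspace of dimension $m>s-1$ in $I_X/W^m$, contrary to (b).
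\end{proof}

Write $W^m=A\cdot W'$, where $W'$ has no fixed component. Let $d'$ be the degree of $W'$, and let $m'\le m$ be its multiplicity along $\Gamma_i$. By symmetry, $m'$ does not depend on $i$. The form $A$ has multiplicity exactly $m-m'$ at $p_i$ and along $\Gamma_i$. The tangent cones of $W^m$ at $p_i$ are therefore multiples of one fixed form by binary forms of degree $m'$. They span a space of dimension at most $m'+1$, and so $m'\ge2$.

B\'ezout's theorem for two general members of $W'$ gives
\begin{equation}\label{eq:bezout}
d'^{\,2}\ge m'^{\,2}\deg\Gamma .
\end{equation}
Multiplication by $A$ maps every form of degree $d'$ with multiplicity $m'$ at the points into $I_X$. Thus $\dim I_X\ge\binom{d'+3}3-s\binom{m'+2}3$. For every real $r>0$ with $d'\ge rm'$, we obtain
\begin{equation}\label{eq:chi}
6\dim I_X\ \ge\ (r^3-s)\,m'^{\,3}+(6r^2-3s)\,m'^{\,2}+(11r-2s)\,m'+6 .
\end{equation}
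Our next goal is an upper bound for $\dim I_X$.

\subsection{Differentiating with respect to the points}
Over a dense open subset of $(\P^3)^s$, the curves $\Gamma_i$ form algebraic families and the spaces $W^\mu$ form vector bundles. A tangent vector $w=(w_1,\ldots,w_s)\in\bigoplus T_{p_i}$ induces a normal vector field $\nu_w$ on $\Gamma$. It is rational on each component and regular at the $p_i$, and $\nu_w(p_i)$ is the class of $w_i$. We say that $\nu_w$ \emph{comes from} a subset $J\subseteq\{1,\ldots,s\}$ if $w_i=0$ for $i\notin J$. Such a field vanishes at $p_i$ for all $i\notin J$.

We identify $\cG^\mu=W^\mu/W^{\mu+1}$ with a space of leading forms on the smooth locus of $\Gamma$, and we put $a_\mu=\dim\cG^\mu$. Let $\cG^\mu(-J)$ be the subspace of those that vanish at $p_i$ for all $i\in J$. For all $w$ and $\mu$ we have
\begin{equation}\label{eq:derivative}
\nu_w\ct\cG^{\mu+1}\subseteq\cG^\mu .
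\end{equation}
Indeed, extend $H\in W^{\mu+1}$ to a local section of the bundle $W^{\mu+1}$. Near a general point of a component of $\Gamma$, the family of curves has equations $y_1=y_2=0$, and this section lies in $(y_1,y_2)^{\mu+1}$. By the chain rule, its derivative in the direction $w$ lies in $W^\mu$. The leading form of this derivative is the contraction of $-\nu_w$ with the leading form of $H$.

\begin{lemma}\label{lem:growth}
Put $c=1$ if $\Gamma$ is irreducible, and $c=2$ otherwise. Let $J$ be a set of $c$ indices.
\begin{enumerate}[(a)]
\item For every subspace $\cA\subseteq\cG^\mu$ with $\mu\ge1$, some field $\nu$ coming from $J$ satisfies $\dim(\nu\ct\cA)\ge\frac{\mu}{\mu+1}\dim\cA$.
\item We have $\dim\cG^m(-J)\le\frac{m+1}{m}(s-1)$.
\item If $a_{\mu+1}>0$ and $J'$ is a set of at most $s-c$ indices, then
\[
\dim\cG^\mu(-J')\ \ge\ \tfrac{\mu+1}{\mu+2}\,a_{\mu+1}+s-c-|J'| .
\]
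\end{enumerate}
\end{lemma}
\begin{proof}
(a) We first claim that the fields coming from $J$ span the normal space at the general point of each $\Gamma_i$. For $i\in J$, this is seen by evaluating at $p_i$. So assume that $c=2$ and $i\notin J$. For $j\ne i$, let $N_j$ be the subspace of the generic normal space of $\Gamma_i$ spanned by the fields coming from $\{j\}$. The stabilizer of $p_i$ in $\PGL_4$ is transitive on $\P^3\setminus\{p_i\}$. By equivariance, the $N_j$ together span the two-dimensional normal space. By symmetry, the numbers $\dim N_j$ and $\dim(N_j+N_{j'})$ do not depend on the distinct indices $j,j'$. If the second number were at most one, all the $N_j$ would coincide and have dimension at most one. This proves the claim.

Hence two general fields $\nu,\nu'$ coming from $J$ are generically independent on every component. For $t\in\C$, let $\eta_t$ be a nonzero rational conormal field that annihilates $\nu+t\nu'$. A leading form is annihilated by $\nu+t\nu'$ only if it is a multiple of $\eta_t^\mu$ on every component. For $\mu+1$ distinct values of $t$, the powers $\eta_t^\mu$ are generically independent. So the corresponding $\mu+1$ kernels in $\cA$ form a direct sum, and one of them has dimension at most $\dim\cA/(\mu+1)$.

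(b) If $\nu$ comes from $J$, then all elements of $\nu\ct\cG^m(-J)\subseteq\cG^{m-1}$ vanish at all of the points. The elements of $\cG^{m-1}$ with this property form the subspace $(W^{m-1}\cap I_X)/W^m$ of $I_X/W^m$. Its dimension is at most $s-1$ by Lemma~\ref{lem:equi}(b). Now apply (a).

(c) Suppose that all of $\cG^{\mu+1}$ vanished at $p_i$. By Lemma~\ref{lem:equi}(c), it would vanish along $\Gamma_i$, and by symmetry it would be zero. So for each $i$ there are $G_i\in\cG^{\mu+1}$ and a field $\nu_i$ coming from $\{i\}$ such that $\nu_i\ct G_i$ is nonzero at $p_i$. It vanishes at the other points. Choose $J$ disjoint from $J'$, and choose $\nu$ as in (a) for $\cA=\cG^{\mu+1}$. The space $\nu\ct\cG^{\mu+1}$ vanishes at all $p_i$ with $i\notin J$. It is therefore independent of the elements $\nu_i\ct G_i$ with $i\notin J\cup J'$. By \eqref{eq:derivative}, all of these lie in $\cG^\mu(-J')$.
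\end{proof}

\begin{prop}\label{prop:small}
The curve $\Gamma$ is irreducible, $m'\ge s+1$ and $\dim I_X\le m'+2s$.
\end{prop}
\begin{proof}
Let $J$ be as in Lemma~\ref{lem:growth}. Evaluation at the points of $J$ and Lemma~\ref{lem:equi}(b) give
\begin{equation}\label{eq:am}
2s+1\le a_m\le c(m'+1)+\dim\cG^m(-J),\qquad \dim I_X\le s-1+\sum_{\mu\ge m}a_\mu .
\end{equation}
By Lemma~\ref{lem:growth}(c) with $J'=\emptyset$, if $a_{\mu+1}>0$, then $a_\mu>s-2\ge4$.

Suppose that $\Gamma$ is reducible, so $c=2$. As $m\ge3$, Lemma~\ref{lem:growth}(b) gives $\dim\cG^m(-J)\le\frac43(s-1)$. Part (c) with $J'=J$ then gives
\[
a_{m+1}\le\tfrac54\bigl(\tfrac43(s-1)-(s-4)\bigr)=\tfrac5{12}(s+8)<s .
\]
Thus $a_{m+1}\le s-1$. Part (c) with $J'=\emptyset$ gives $a_{m+2}\le1$, and all later $a_\mu$ vanish. Summing up in \eqref{eq:am}, we find
\[
6\dim I_X\le12m'+16.5\,s+24 .
\]
On the other hand $\deg\Gamma\ge s$, so by \eqref{eq:bezout} we may take $r=\sqrt s>2.4$ in \eqref{eq:chi}. Using $m'\ge2$, we obtain
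\[
6\dim I_X\ge(r-1)s\,m'^{\,3}+s(3m'^{\,2}-2m')+11rm'+6\ge19.2\,s+26m'+6 .
\]
These two bounds are incompatible.

So $c=1$. Now \eqref{eq:am} and Lemma~\ref{lem:growth}(b) give $s+1\le m'+(s-1)/m$. Since $m'\le m$, this implies $(m-1)(m-s)\ge1$, and so $m>s$. By integrality, $m'\ge s+1$ and $\dim\cG^m(-J)\le s-1$. Lemma~\ref{lem:growth}(c) with $J'=J$ gives $a_{m+1}\le1$, and all later $a_\mu$ vanish. Therefore
\[
\dim I_X\le(s-1)+(m'+1)+(s-1)+1=m'+2s .\qedhere
\]
\end{proof}

\subsection{Curves through general points}
Let $\delta=\deg\Gamma$. Since $\Gamma$ is irreducible and passes through $s$ general points, $\delta$ cannot be too small.

\begin{lemma}\label{lem:curves}
For $\delta\le5$ we have $s\le2\delta$. For $\delta=6,7,8,9,10$ we have $s\le14,17,20,25,30$, respectively. For $\delta\ge11$ we have $s\le\delta^{3/2}-3$.
\end{lemma}
\begin{proof}
Let $f\colon C\to\P^3$ be the normalization of $\Gamma$, let $g$ be the genus of $C$, and let $N$ be the normal sheaf of $f$ modulo torsion. Then $\deg N\le4\delta+2g-2$. Our family has a simultaneous normalization over a dense open set, so the fields $\nu_w$ are regular sections of $N$.

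The wedge product of two general fields coming from $\{i\}$ is a section of $\det N$. It is nonzero at $p_i$ and vanishes doubly at the other points. Thus $\deg N\ge2s-2$. If equality holds, then comparing $i=1$ and $i=2$ shows that $2p_1\sim2p_2$. By Lemma~\ref{lem:equi}(c), this remains true when $p_1$ moves on $C$, which forces $g=0$. We conclude that
\[
s\le2\delta\quad\text{if }g=0,\qquad\qquad s\le2\delta+g-1\quad\text{if }g\ge1 .
\]

Let $j\ge2$ be an integer with $\binom{j+3}3>\frac12j\delta+1$. We claim that
\begin{equation}\label{eq:curvebound}
s\le\max\Bigl\{\tfrac12(j+2)\delta,\ \ (j+2)\delta-\tbinom{j+3}3\Bigr\}.
\end{equation}
This is clear for $g=0$, so let $g\ge1$. The points are general in $\P^3$, so $h^0(C,f^*\cO(j))$ is at least $h=\min\{s,\binom{j+3}3\}$. If $f^*\cO(j)$ is special, then Clifford's theorem gives $h\le\frac12j\delta+1$. By the choice of $j$ we then have $h=s$, and \eqref{eq:curvebound} holds. Otherwise, Riemann--Roch gives $h\le j\delta+1-g\le(j+2)\delta-s$, and \eqref{eq:curvebound} holds again.

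Take $j=2$ for $\delta\le6$ and $j=3$ for $7\le\delta\le10$. This gives the listed values. For $\delta=11,\ldots,15$, the choice $j=4$ gives $s\le33,37,43,49,55$, and each of these is less than $\delta^{3/2}-3$.

For $\delta\ge16$, put $t=\lfloor\sqrt{3\delta+1}\rfloor$ and $j=t-2$. This $j$ is admissible, because $3\delta\le t^2+2t-1$ implies
\[
\tfrac12j\delta+1\le\tfrac16(t^3-5t+8)<\tfrac16(t^3-t)=\tbinom{j+3}3 .
\]
As $t^2-1\le3\delta$, the maximum in \eqref{eq:curvebound} is $t\delta-\frac16(t^3-t)$. For $\delta=16$ this equals $56$. In general, maximizing over real $t>0$ bounds it by $\frac{2\sqrt2}{3}(\delta+\frac16)^{3/2}$. The difference between $\delta^{3/2}$ and this bound exceeds $3$ at $\delta=17$ and increases from there on.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n=3$, $k\ge2$, $d\ge k+2$ and $s\ge1$. Then
\[
\codim\sigma_s(O_{k,3,d})=\max\{\dim I_X-3s,\ \dim I_{X^+}\},
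\]
unless $s=8$, $d=2k+2$ and $k\ge15$. In these cases, the left side is $k-14$ and the right side is $\max\{0,k-22\}$.
\end{theorem}
\begin{proof}
By \eqref{eq:lower}, the formula can only fail if $(k,d,s)$ is exceptional. Assume this. The irreducible curve $\Gamma$ contains $s\ge6$ general points, so it is nondegenerate and its secant lines cover $\P^3$. A nonzero form of multiplicity $\mu$ along $\Gamma$ therefore has degree at least $2\mu$. Thus $d\ge2m$ and $d'\ge2m'$. By \eqref{eq:bezout}, we may take $r=\max\{2,\sqrt\delta\}$ in \eqref{eq:chi}.

Suppose that
\begin{equation}\label{eq:phi}
r^3\ge s\qquad\text{and}\qquad\varphi(s):=(r^3-s)(s+1)+6r^2-3s\ge2 .
\end{equation}
Since $m'\ge s+1$, inequality \eqref{eq:chi} then gives
\[
6\dim I_X\ge2m'^{\,2}+(22-2s)m'\ge24m' .
\]
But Proposition~\ref{prop:small} gives $6\dim I_X\le6m'+12s<18m'$. So \eqref{eq:phi} must fail.

For $\delta\ge11$, Lemma~\ref{lem:curves} gives $r^3-s\ge3$, which implies \eqref{eq:phi}. For smaller $\delta$, note that $\varphi$ is concave and $\varphi(0)\ge2$. Hence \eqref{eq:phi} holds for all $s\le s_0$ if it holds for $s=s_0$. The following table, in which the last two rows are rounded down, gives suitable values of $s_0$.
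\[
\begin{array}{c|ccccccc}
\delta&\le4&5&6&7&8&9&10\\\hline
s_0&7&10&14&17&20&25&30\\
r^3&8&11.1&14.6&18.5&22.6&27&31.6\\
\varphi(s_0)&11&12&4&18&43&31&20
\end{array}
\]
By Lemma~\ref{lem:curves}, the only remaining possibility is $\delta=4$ and $s=8$.

If $d\ge2m+1$, then \eqref{eq:eight} gives
\[
\dim I_X\ge\binom{2m+4}3-8\binom{m+2}3=m+1+\binom{2m+3}2>m+16,
\]
contrary to Proposition~\ref{prop:small}. Hence $d=2m=2k+2$, and Theorem~\ref{thm:quartic} completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The conjecture in three-space}
Together with the known case $k=1$, our results decide every instance of the conjecture in $\P^3$.

\begin{cor}
For $n=3$, each of the Conjectures 2a and 2b of \cite{BCGI09} fails exactly when $s=8$, $d=2k+2$ and $k\ge15$.
\end{cor}
\begin{proof}
In these cases both fail by Theorem~\ref{thm:quartic}. In all other cases with $k\ge2$, the codimension is $b$ by Theorem~\ref{thm:main}, which gives Conjecture~2a. For $k=1$ and $d\ge3$, the only defective case is $d=s=3$ by \cite{Ba05}. There $e=0$, while $I_{X^+}$ contains the cube of the plane through the three points, so $b>e$. Finally, if both fat point schemes have maximal rank, then $b=e$. So Conjecture~2a implies Conjecture~2b.
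\end{proof}

\subsection{Canonical forms of quaternary forms}
Theorem~\ref{thm:main} turns results on fat points in $\P^3$ into results on secant varieties. For instance, the algorithm of \cite{DL07} now computes $\dim\sigma_s(O_{k,3,d})$ for $s\le8$, for all $k\geq 2$ and $d\geq k+2$. For small $k$, there is no restriction on $s$.

\begin{cor}
Let $k\in\{2,3\}$ and $d\ge11$. Then no secant variety of $O_{k,3,d}$ is defective. The least number of summands $L^{d-k}F$ needed to write a general quaternary form of degree $d$ is
\[
\Bigl\lceil\tbinom{d+3}{3}\Big/\bigl(\tbinom{k+3}{3}+3\bigr)\Bigr\rceil .
\]
\end{cor}
\begin{proof}
General fat points of multiplicity at most five in $\P^3$ have maximal rank in every degree $d\ge11$, by \cite{BBCS12}. Hence $b=e$, and Theorem~\ref{thm:main} applies.
\end{proof}

In the exceptional family, the parameter count can predict too few summands.

\begin{cor}
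For $k\ge15$, a general quaternary form of degree $2k+2$ is a sum of nine forms $L^{k+2}F$ with $\deg F=k$, but not of eight. For $15\le k\le22$, the parameter count predicts that eight suffice.
\end{cor}
\begin{proof}
The statements about eight summands are part of Theorem~\ref{thm:quartic}. For nine general points, the proof of that theorem shows that $I_{X^+}=0$ and that $I_X$ is spanned by the $m$-th power of the quadric through the points. So $I_Y=0$ by Proposition~\ref{prop:two}.
\end{proof}

\end{document}
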